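\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SPS}{\Sigma\Pi\Sigma}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}

\title{A short proof of efficient reconstruction for\\ depth three circuits with top fan-in two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

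\begin{abstract}
Let $f$ be a sum of two products of $d$ linear forms in $n$ variables over a finite field $\F$. Sinha showed that a circuit for $f$ can be reconstructed from black-box queries in time polynomial in $\log|\F|$, provided that the rank $r$ of $f$ is at least $5$. We give a short proof of this result, with better parameters.
\begin{itemize}
\item {[Low rank]} If $r\ge5$, a depth three circuit with top fan-in at most $d^r$ is found in time $(nd^{r}\log|\F|)^{O(1)}$.
\item {[High rank]} If $r\ge30\lceil\log d\rceil+60$, a depth three circuit with top fan-in two is found in time $(nd\log|\F|)^{O(1)}$. The earlier threshold was $\Omega(\log^3d)$.
\end{itemize}
The high rank algorithm lists candidate linear forms, picks $O(\log d)$ independent ones, and solves one linear system for each of their subsets of a fixed size. All the combinatorics needed to analyze it comes from one doubling argument.
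\end{abstract}

\section{Introduction}

In black-box reconstruction we may evaluate an unknown polynomial at points of our choice, and we must write down a circuit that computes it. For sums of $k$ products of linear forms, the case $k=1$ is solved by factoring \cite{KT90}. Shpilka \cite{Shp09} treated $k=2$, and Karnin and Shpilka \cite{KS09} treated constant $k$, in time quasi-polynomial in the degree and the field size. For $k=2$, Sinha handled characteristic zero \cite{Sin16} and then all finite fields \cite{Sin22}. The latter work achieves polynomial dependence on $\log|\F|$, answering a question from \cite{GKL12}, and runs in polynomial time when the rank is $\Omega(\log^3d)$. More recent algorithms allow $k=3$ \cite{SS25} or any constant $k$ \cite{SSV25}, but they take quasi-polynomial time and need zero or large characteristic.

The high rank algorithm of \cite{Sin22} has many parts. It uses a quantitative Sylvester--Gallai type theorem and a test that sorts linear forms between the two gates. It treats a pure power gate by a separate algorithm. It also calls the gluing procedure of \cite{Shp09}, whose analysis rests on lower bounds for locally decodable codes. This suggests two questions. \textbf{(Q1)} Can one do without these parts? \textbf{(Q2)} Does rank $C\log d$, for a constant $C$, already suffice for polynomial time? We answer both affirmatively.

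\subsection{Our Results}

\paragraph{Notation and Preliminaries:}
A $\SPS(k,n,d,\F)$ circuit is a sum of $k$ products of $d$ homogeneous linear forms in $\F[x_1,\dots,x_n]$. A circuit with $k=2$ can be written as
\[
f=G\,(T_1+T_2),\qquad \gcd(T_1,T_2)=1,
\]
where $G,T_1,T_2$ are products of linear forms. Its \emph{rank} is the dimension spanned by the linear factors of $T_1T_2$, and $\rank(f)$ is the least rank of such a circuit for $f$. As in \cite{Sin22}, the field $\F$ is finite and arbitrary, and if it is small the black box may be queried over an extension of size $(nd)^{O(1)}$. Output circuits are over $\F$. Logarithms are to base $2$, and
\[
\lambda=\lceil\log d\rceil+2 .
\]

\begin{theorem}[Low rank reconstruction]\label{thm:low}
Let $f$ have a $\SPS(2,n,d,\F)$ circuit and $r=\rank(f)\ge5$. Given $n,d$ and a black box for $f$, a randomized algorithm finds, with probability $1-o(1)$ and in time $(nd^r\log|\F|)^{O(1)}$, a $\SPS(k,n,d,\F)$ circuit for $f$ with $k\le d^r$.
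\end{theorem}

\begin{theorem}[High rank reconstruction]\label{thm:high}
Let $f$ have a $\SPS(2,n,d,\F)$ circuit and $\rank(f)\ge30\lambda$. Given $n,d$ and a black box for $f$, a randomized algorithm finds, with probability $1-o(1)$ and in time $(nd\log|\F|)^{O(1)}$, a $\SPS(2,n,d,\F)$ circuit for $f$.
\end{theorem}

\begin{itemize}
\item The cases $r=O(\log^3d)$ and $r=\Omega(\log^3d)$ are Theorems 1 and 2 of \cite{Sin22}.
\item The second algorithm checks its output. Running it first, and the first algorithm if it fails, handles every $r\ge5$ in time $(nd^{\log d}\log|\F|)^{O(1)}$. The corresponding bound in \cite{Sin22} has $d^{\log^3d}$.
\item Ranks $2,3,4$ are not covered, here or in \cite{Sin22}. We have not optimized constants.
\end{itemize}

From now on, fix a circuit $G(T_1+T_2)$ of rank $r=\rank(f)\ge5$. Linear forms are taken up to scalars when we collect them in sets. Let $\cP_i$ be the set of linear factors of $T_i$, and let $\cP=\cP_1\cup\cP_2$. Let $\Lin(f)$ be the product, with multiplicity, of the linear factors of $f$ over $\F$, and put $N=f/\Lin(f)$. A polynomial \emph{splits} if it is a nonzero scalar times a product of linear forms over $\F$. A \emph{candidate} is a nonzero linear form $u$ over $\F$ such that $N$ splits modulo $u$. The theorems follow from two propositions.

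\begin{proposition}\label{prop:list}
Given $n,d$ and a black box for $f$, a randomized algorithm finds, with probability $1-o(1)$ and in time $(nd\log|\F|)^{O(1)}$, a set $\cL$ of at most $d^{14}$ candidates with $\cP\subseteq\cL$.
\end{proposition}

\begin{proposition}\label{prop:false}
If $r>6\lambda$, then a linearly independent set of candidates outside $\cP$ has at most $2\lambda$ elements.
\end{proposition}

\subsection{Ideas and analysis of main algorithms}

\subsubsection{Theorems \ref{thm:low} and \ref{thm:high}: Key ideas}

For low rank, we search $\cL$ for a basis of the span of $\cP$ and interpolate $N$ in that basis. This is the algorithm of \cite{Sin22}.

For high rank, we follow \cite{Shp09} in recovering one gate from its restrictions modulo $O(\log d)$ independent factors of the other. Two observations make this easy.
\begin{itemize}
\item \emph{The factors can be guessed.} Take any $30\lambda$ independent elements of $\cL$. By Proposition~\ref{prop:false}, at least $14\lambda$ of them divide the same $T_i$. There are only $d^{O(1)}$ subsets to try.
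\item \emph{Gluing is linear algebra.} We hold a list containing every factor of the unknown gate, so only the multiplicities are missing. Each restriction gives linear equations for them, and these equations have a unique solution.
\end{itemize}

\paragraph{Comparison with \cite{Sin22}:}
The first observation replaces the theorem on ordinary lines and the sorting test. The second replaces the gluing procedure. Since $\cL$ contains all of $\cP$, a pure power gate needs no reconstruction algorithm of its own.

\subsubsection{Propositions \ref{prop:list} and \ref{prop:false}: Key ideas}

The plan for Proposition~\ref{prop:list} is Sinha's. The polynomial $N$ vanishes on few subspaces of co-dimension two. These can be computed in constantly many variables and then lifted, and candidates are read off from them. Our count of the subspaces is his argument \cite[Lemmas 5.1 and 5.2]{Sin22}, which we reprove in a form that survives restriction. We can then lift one variable at a time and discard wrong extensions. This needs neither a separate appeal to Hilbert irreducibility nor a second random transformation.

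Proposition~\ref{prop:false} is a version of \cite[Claim 4.3(3)]{Sin22}, which assumes rank $\Omega(\log^3d)$. We derive it from the doubling lemma below by averaging.

\section{Preliminaries}

\subsection{Notations and definitions}

A \emph{point} is a nonzero linear form up to scalars. A \emph{line} is a two-dimensional space of linear forms, and $\langle\cdot\rangle$ denotes span. Working modulo a point or a line means passing to the quotient by the ideal it generates. This quotient is again a polynomial ring, so it has unique factorization. The points modulo $u$ correspond to the lines through $u$. We write $\ord_c g$ for the multiplicity of $c$ as a factor of $g$.

\begin{definition}[Center]
A point $u$ is a \emph{center} of a set $\cS$ of points if, for every $s\in\cS\setminus\{u\}$, the line $\langle u,s\rangle$ contains a point of $\cS\setminus\{u,s\}$.
\end{definition}

Since $r\ge5$, we have $d\ge3$ and $n\ge5$. Adding an unused variable if necessary, we assume $n\ge6$. The sets $\cP_1,\cP_2$ are disjoint and have at most $d$ points each. The polynomial $N$ is not constant. Otherwise $f$ would split, and writing one factor $\ell$ as $(\ell-x_i)+x_i$, with $x_i$ not proportional to $\ell$, would give a circuit of rank $2$.

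The polynomial $H=\Lin(f)/G$ splits, and $T_1+T_2=HN$. Therefore
\begin{equation}\label{eq:mod}
HN\equiv T_{3-i}\not\equiv0\pmod u\qquad\text{for every }u\in\cP_i .
\end{equation}
In particular, every point of $\cP$ is a candidate.

We compute over a field $\K\supseteq\F$ with $|\K|\ge(nd)^c$, for a large constant $c$, taking $\K=\F$ when possible. Its algebraic closure is $\overline\K$.

\subsection{Known results}

We use dense interpolation, univariate root finding, and the Schwartz--Zippel lemma \cite{Sch80,Zip79}: a nonzero polynomial of degree $D$ vanishes at a random point over $\K$ with probability at most $D/|\K|$. Identity tests are repeated until their error is negligible compared with the number of tests made. We also use two standard algorithms. Their error can be made smaller than any fixed inverse polynomial in $nd$, and we call them polynomially often.

\begin{lemma}[Black-box factorization \cite{KT90}]\label{lem:factor}
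Given a black box for a nonzero $g\in\F[x_1,\dots,x_n]$ of degree at most $d$, one can compute the linear factors of $g$ with their multiplicities, and a black box for $g/\Lin(g)$, in randomized time $(nd\log|\F|)^{O(1)}$. In particular, one can test whether $g$ splits.
\end{lemma}

\begin{lemma}[Solving polynomial equations \cite{Ier89,LL91}]\label{lem:solve}
Fix a constant $v$. Given $e$ polynomials of degree at most $d$ in $\K[y_1,\dots,y_v]$ with finitely many common zeros over $\overline\K$, one can list their common zeros in $\K^v$ in randomized time $(ed\log|\K|)^{O(1)}$.\footnote{Here is one way to see this. By B\'ezout's inequality, for each $i$ some nonzero polynomial in $y_i$ of degree at most $d^v$ vanishes on all the zeros. By the effective Nullstellensatz \cite{Kol88}, a power of it is a combination of the given polynomials with multipliers of degree $d^{O(1)}$. So linear algebra finds a nonzero polynomial in $y_i$ in the ideal. Now test all tuples of roots.}
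\end{lemma}

The next lemma is essentially \cite[Lemma 6.2]{Sin22}, where the idea is credited to Kayal. Doubling arguments of this kind appear earlier in the work of Saxena and Seshadhri \cite{SS11}. We include the proof.

\begin{lemma}[Doubling]\label{lem:double}
A nonempty finite set $\cS$ of points has at most $\log|\cS|+1$ linearly independent centers.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k$ be independent centers and let $s\in\cS$. After reordering, $s,u_1,\dots,u_{k-1}$ are independent. For $0\le j\le k-1$, let $\cS_j$ be the set of vectors in $s+\langle u_1,\dots,u_j\rangle$ that represent points of $\cS$. Distinct vectors here represent distinct points, and none represents any of $u_1,\dots,u_{k-1}$.

Let $j<k-1$. Since $u_{j+1}$ is a center, each $a\in\cS_j$ gives a vector $a+\gamma u_{j+1}\in\cS_{j+1}$ with $\gamma\ne0$. These new vectors are distinct and lie outside $\cS_j$. Thus $|\cS_{j+1}|\ge2|\cS_j|$, and so $|\cS|\ge2^{k-1}$.
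\end{proof}

\section{Low Rank Reconstruction: Proof of Theorem \ref{thm:low}}

\begin{algorithm}[H]
\caption{Low rank reconstruction}\label{alg:low}
\begin{enumerate}
\item Compute $\Lin(f)$, a black box for $N$, and the set $\cL$ of Proposition~\ref{prop:list}.
\item For $s=1,2,\dots$, and for each linearly independent $\{y_1,\dots,y_s\}\subseteq\cL$:
\begin{enumerate}
\item Complete $y_1,\dots,y_s$ to a system of coordinates over $\F$. Set the other coordinates to zero in $N$, and interpolate the resulting polynomial $h(y_1,\dots,y_s)$.
\item Test whether $N=h(y_1,\dots,y_s)$. If so, multiply each term of $h$ by $\Lin(f)$ and \textbf{return} the sum of these products.
\end{enumerate}
\end{enumerate}
\end{algorithm}

The test ensures that the output computes $f$. The set $\cL$ contains a basis $y_1,\dots,y_r$ of $\langle\cP\rangle$. The nonzero polynomial $T_1+T_2$ depends only on these coordinates, hence so does its divisor $N$. The algorithm therefore stops with $s\le r$.

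The output has at most $\binom{d+r-1}{r-1}\le d^r$ product gates, each with $d$ linear factors. At most $d^{O(r)}$ subsets are tried, and each costs $(nd^r\log|\F|)^{O(1)}$ time. \qed

\section{High Rank Reconstruction: Proof of Theorem \ref{thm:high}}

Let $\cC$ consist of $\cL$ and the linear factors of $f$, so that $|\cC|\le2d^{14}$. For a candidate $u$ and a line $W$ through $u$, let $\mu(u,W)$ be the multiplicity of the corresponding point as a factor of $N$ modulo $u$. Lemma~\ref{lem:factor} computes these numbers. For $\cU\subseteq\cL$, consider the following linear system in rational unknowns $(e_c)_{c\in\cC}$:
\begin{equation}\label{eq:system}
\sum_{c\in\cC\cap W,\ c\ne u}e_c=\mu(u,W)
\qquad\text{for all }u\in\cU\text{ and }W=\langle u,s\rangle,\ s\in\cC\setminus\{u\}.
\end{equation}

\begin{algorithm}[H]
\caption{High rank reconstruction}\label{alg:high}
\begin{enumerate}
\item Compute $\Lin(f)$, a black box for $N$, and the set $\cL$ of Proposition~\ref{prop:list}. Choose any linearly independent $\cX\subseteq\cL$ of size $30\lambda$. If there is none, \textbf{return} failure.
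\item For each $\cU\subseteq\cX$ of size $14\lambda$, try the following, moving on if a step is impossible.
\begin{enumerate}
\item Solve \eqref{eq:system} over $\mathbb Q$ and put $R=\prod_{c\in\cC}c^{e_c}$. Check that the exponents are integers and that $R\cdot\Lin(f)$ is a polynomial of degree $d$.
\item Pick $u\in\cU$ and scale $R$ so that $R\equiv N\pmod u$. Put $M=R\cdot\Lin(f)$.
\item If $f-M$ splits, factor it and \textbf{return} the circuit $(f-M)+M$.
\end{enumerate}
\item \textbf{Return} failure.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:system}
If $\cU\subseteq\cP_1$ is linearly independent and has size $14\lambda$, then the only solution of \eqref{eq:system} is $e_c=\ord_cT_2-\ord_cH$.
\end{lemma}

\begin{proof}
All linear factors of $T_2$ and $H$ lie in $\cC$. Comparing multiplicities on the two sides of \eqref{eq:mod} shows that the stated vector is a solution.

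Suppose there is a second solution, and let $\cS\subseteq\cC$ be the support of the difference. Take $u\in\cU$ and $s\in\cS\setminus\{u\}$. The difference sums to zero over the points of $\langle u,s\rangle$ other than $u$, so this line contains a point of $\cS\setminus\{u,s\}$. Hence every $u\in\cU$ is a center of $\cS$. Lemma~\ref{lem:double} gives $14\lambda\le\log|\cC|+1\le14\log d+2$, which is false.
\end{proof}

\paragraph{Correctness.}
Any circuit returned is a $\SPS(2,n,d,\F)$ circuit for $f$, so it suffices to show that some $\cU$ succeeds. The set $\cX$ exists because $\cP\subseteq\cL$ and $r\ge30\lambda$. By Proposition~\ref{prop:false}, at least $28\lambda$ of its elements lie in $\cP$. By symmetry we may assume that at least $14\lambda$ lie in $\cP_1$, so the algorithm tries some $\cU\subseteq\cP_1$.

For this $\cU$, Lemma~\ref{lem:system} shows that $R$ is a scalar multiple of $T_2/H$. By \eqref{eq:mod}, Step 2(b) makes it equal to $T_2/H$. Then $M=GT_2$, and $f-M=GT_1$ splits.

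\paragraph{Time complexity.}
There are at most $2^{30\lambda}\le(8d)^{30}$ subsets $\cU$. Each requires $O(\lambda)$ factorizations and Gaussian elimination on a system of size $d^{O(1)}$ with integer entries between $0$ and $d$. The total time is $(nd\log|\F|)^{O(1)}$. \qed

\section{Proof of Proposition \ref{prop:list}}

A line $W$ is a \emph{vanishing line} of a polynomial $g$ if $g\equiv0\pmod W$. A line is \emph{mixed} if it joins a point of $\cP_1$ to a point of $\cP_2$. There are at most $d^2$ mixed lines. A line is \emph{normal} if it equals $\langle x_1-\alpha,x_2-\beta\rangle$ for linear forms $\alpha,\beta$ in $x_3,\dots,x_n$, and the pair $(\alpha,\beta)$ is then unique. For $J\subseteq[n]$, a subscript $J$ means that the variables outside $J$ are set to zero. Put $m=d^2+d^7$.

\subsection{Counting vanishing lines}

\begin{lemma}\label{lem:count}
After a random invertible linear change of variables over $\K$, the following hold with probability $1-o(1)$. Every mixed line is normal. For every $J$ with $[6]\subseteq J\subseteq[n]$, the polynomial $N_J\in\K[x_j:j\in J]$ has at most $m$ vanishing lines over $\overline\K$.
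\end{lemma}

\begin{proof}
Consider the intersections $(\Lambda_1+\Lambda_2)\cap\Lambda_3$, where $\Lambda_1,\Lambda_2,\Lambda_3$ are mixed lines, not necessarily distinct. Let $\cQ$ be the set of those intersections that are single points. Then $|\cQ|\le d^6$. These points are defined over $\F$, so none of them divides $N$.

Substitute $\sum_ix_ib_i$ for the vector of variables, with $b_1,\dots,b_n\in\K^n$ random. With probability $1-o(1)$ the $b_i$ form a basis and:
\begin{enumerate}
\item[(a)] every mixed line is normal;
\item[(b)] the map $\ell\mapsto\ell_{[6]}$ is injective on every sum of three mixed lines;
\item[(c)] $q_{[6]}$ does not divide $N_{[6]}$ for any $q\in\cQ$.
\end{enumerate}
Indeed, each instance of (a) or (b) follows from the nonvanishing of a minor of order at most $6$, which is a nonzero polynomial in the $b_i$. Each instance of (c) follows from $N\bigl(q(b_2)b_1-q(b_1)b_2\bigr)\ne0$, written in the original variables. This is a nonzero polynomial in $b_1,b_2$ because $q\nmid N$. The Schwartz--Zippel lemma and a union bound give the claim. Properties (b) and (c) then hold with any $J\supseteq[6]$ in place of $[6]$.

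Let $W$ be a vanishing line of $N_J$. Then $(T_1)_J\equiv-(T_2)_J\pmod W$. If both sides are zero, then $W$ contains a factor of each gate, so $W=\Lambda_J$ for a mixed line $\Lambda$. This accounts for at most $d^2$ lines.

Otherwise, unique factorization shows that each factor of either gate is proportional modulo $W$ to a factor of the other. So every point of $\cP$ lies on a mixed line $\Lambda$ such that $\Lambda_J$ meets $W$. Since $r\ge5$, among these lines there are $\Lambda_1\ne\Lambda_2$ and $\Lambda_3\not\subseteq\Lambda_1+\Lambda_2$. Choose points $w_i\in(\Lambda_i)_J\cap W$ and use (b).
\begin{itemize}
\item If $w_1=w_2$, this point is $(\Lambda_1\cap\Lambda_2)_J$.
\item If $w_1\ne w_2$, then $W\subseteq(\Lambda_1+\Lambda_2)_J$, so $w_3=((\Lambda_1+\Lambda_2)\cap\Lambda_3)_J$.
\end{itemize}
In both cases $W$ passes through $q_J$ for some $q\in\cQ$. The vanishing lines through $q_J$ correspond to the linear factors of $N_J$ modulo $q_J$, which is nonzero by (c). So there are at most $d$ of them for each $q$, and at most $d^7$ in all.
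\end{proof}

\subsection{Analysis of Algorithm \ref{alg:list}}

For $[6]\subseteq J\subseteq[n]$, let $\cE_J$ be the set of normal vanishing lines of $N_J$ over $\K$.

\begin{algorithm}[H]
\caption{Listing candidates}\label{alg:list}
\begin{enumerate}
\item Compute a black box for $N$ and apply a random change of variables over $\K$.
\item For $J=[6]$ and for each $J=[6]\cup\{j\}$, interpolate $N_J$. Compute $\cE_J$ by solving the identity $N_J(\alpha,\beta,x_3,\dots)=0$ for the coefficients of $\alpha$ and $\beta$.
\item For $j=7,\dots,n$, extend each line of $\cE_{[j-1]}$ by the two coefficients of $x_j$ in each line of $\cE_{[6]\cup\{j\}}$. Keep the extensions that are vanishing lines of $N_{[j]}$. They form $\cE_{[j]}$.
\item List all intersection points of two distinct lines of $\cE_{[n]}$.
\item For each line $\langle v,w\rangle\in\cE_{[n]}$, where $v=x_1-\alpha$ and $w=x_2-\beta$, write $N=\widetilde N(v,w,x_3,\dots,x_n)$. Pick a random $a\in\K^{n-2}$. Add to the list $w$, and $v-\kappa w$ for every root $\kappa\in\K$ of the univariate polynomial $\widetilde N(y,1,a)-\widetilde N(y,1,0)$.
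\item Undo the change of variables. \textbf{Return} the listed points that are defined over $\F$ and modulo which $N$ splits.
\end{enumerate}
\end{algorithm}

Assume the conclusions of Lemma~\ref{lem:count}, so that $|\cE_J|\le m$ for every $J$.

\paragraph{Steps 2 and 3 compute $\cE_{[n]}$.}
Each system in Step 2 has at most ten unknowns, degree at most $d$, and at most $m$ solutions over $\overline\K$. Lemma~\ref{lem:solve} therefore solves it. Setting variables to zero sends a line of $\cE_{[j]}$ to a line of $\cE_{[j-1]}$ and to a line of $\cE_{[6]\cup\{j\}}$. So Step 3 finds all of $\cE_{[j]}$, using at most $m^2$ identity tests for each $j$.

\paragraph{The list is short.}
If $\widetilde N(y,1,z)$ were independent of $z=(x_3,\dots,x_n)$, then by homogeneity $N$ would be a nonconstant form in $v,w$ alone. It would have a linear factor over $\overline\K$, and hence infinitely many vanishing lines, contrary to Lemma~\ref{lem:count}. So with probability $1-o(1)$ all the univariate polynomials in Step 5 are nonzero. The list then has at most $\binom m2+m(d+1)\le d^{14}$ points, and the algorithm runs in time $(nd\log|\F|)^{O(1)}$.

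\paragraph{The list contains $\cP$.}
Let $u\in\cP$. By \eqref{eq:mod}, $N$ modulo $u$ is a nonconstant product of factors of the opposite gate. Each of these factors corresponds to a mixed vanishing line through $u$, and this line belongs to $\cE_{[n]}$. If there are two different such lines, Step 4 lists $u$.

Otherwise there is just one, say $\langle v,w\rangle$. If $u=w$, Step 5 lists it. If not, $u=v-\kappa w$ for some $\kappa\in\K$, and $N$ modulo $u$ is a scalar times a power of $w$. Then $\widetilde N(\kappa,1,z)$ is independent of $z$, so $\kappa$ is one of the roots found in Step 5.

Finally, $u$ is a candidate, so it survives Step 6. \qed

\section{Proof of Proposition \ref{prop:false}}

We first show that the rank bound for three-term identities \cite{DS07,SS11} follows directly from Lemma~\ref{lem:double}.

\begin{lemma}\label{lem:three}
Let $A,B$ be coprime split polynomials of the same degree, at most $d$, such that $A+B$ splits or is zero. Then the linear factors of $AB$ span at most $2\lambda$ dimensions.
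\end{lemma}

\begin{proof}
We may assume that the degree is positive. Then $C=A+B$ is nonzero, and $A,B,C$ are pairwise coprime. Let $\cS$ be the set of linear factors of $BC$. Modulo a linear factor $a$ of $A$ we have $B\equiv C\not\equiv0$. So the line from $a$ to a factor of $B$ contains a factor of $C$, and conversely. Hence $a$ is a center of $\cS$. By Lemma~\ref{lem:double}, the factors of $A$ span at most $\log(2d)+1\le\lambda$ dimensions. The same holds for $B$.
\end{proof}

Let $u\notin\cP$ be a candidate. Call $s\in\cP$ \emph{ordinary for $u$} if $\langle u,s\rangle$ contains no other point of $\cP$. Modulo $u$, both $T_1$ and $T_2$ are nonzero, and their sum $HN$ splits or is zero. Dividing them by their gcd modulo $u$ gives polynomials $A,B$ as in Lemma~\ref{lem:three}. An ordinary point divides exactly one of $T_1,T_2$ modulo $u$, so it divides $AB$. Therefore
\begin{equation}\label{eq:ordinary}
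\text{the points ordinary for $u$ span at most $2\lambda$ dimensions modulo $u$.}
\end{equation}

Now suppose that there are $2\lambda+1$ independent candidates outside $\cP$, and let $U$ be their span. Since $r\ge6\lambda+1$, there are $s_1,\dots,s_{4\lambda}\in\cP$ that are independent modulo $U$. Let $\cS_i$ be the set of points of $\cP$ that are nonzero multiples of $s_i$ modulo $U$. Say that one of our candidates $u$ \emph{spoils} $\cS_i$ if $\cS_i$ contains a point ordinary for $u$.

Points chosen from different $\cS_i$ are independent modulo $U$, and hence modulo $u$. By \eqref{eq:ordinary}, each $u$ spoils at most half of the $4\lambda$ sets. By averaging, some $\cS_i$ is spoiled by at most $\lambda$ of the $2\lambda+1$ candidates.

Let $u$ be one of the remaining candidates, of which there are at least $\lambda+1$. For each $s\in\cS_i$, the line $\langle u,s\rangle$ contains another point of $\cP$. This point is not $u$, because $u\notin\cP$. So it has the form $s+\gamma u$ and lies in $\cS_i$. Thus $u$ is a center of $\cS_i$. Lemma~\ref{lem:double} now gives $\lambda+1\le\log(2d)+1\le\lambda$, a contradiction. \qed

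\end{document}
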